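\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,indentfirst}
\newcounter{lemma}[section]
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\newcommand{\statement}[1]{\par\medskip\refstepcounter{lemma}{\bf #1 \thelemma.} }
\newcommand{\lemma}{\statement{Lemma}}
\newcommand{\proposition}{\statement{Proposition}}
\newcommand{\theorem}{\statement{Theorem}}
\newcommand{\remark}{\statement{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}

\title{{\bf A short proof of Sedykh's theorem\\ on the real caustic of type $E_6$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of V.~D.~Sedykh's theorem that a real caustic of type $E_6^\pm$ divides the ambient space into six contractible domains and one domain with the homotopy type of a circle. We also recover his description of the Lagrangian map over the last domain. The proof uses the convexity of the set of functions having extrema at prescribed points, and the flow $\partial F/\partial\tau=\det\mathrm{Hess}\,F$, which crosses the caustic in one direction only. All calculations can be checked by hand.

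\medskip
{\bf Key words:} Lagrangian map, caustic, Morse function, convexity, Hessian.

\medskip
{\bf Mathematics Subject Classification:} 14P25, 53D12, 57R45, 58K15
\end{abstract}

\section{Introduction}

The critical values of a Lagrangian map form its caustic. By Arnold's classification (see \cite{AGV}), a simple stable Lagrangian germ has a polynomial normal form of one of the types $A_\mu,D_\mu,E_6,E_7,E_8$. The normal form of type $E_6^\delta$, $\delta=\pm1$, is the quasihomogeneous map
\begin{equation}
\begin{gathered}
f:\R^n\to\R^n,\quad (t_1,t_2,q_3,\dots,q_n)\mapsto
\Big(-\frac{\partial S}{\partial t_1},-\frac{\partial S}{\partial t_2},q_3,\dots,q_n\Big),\\
S=t_1^3+\delta t_2^4+q_5t_1t_2^2+q_4t_1t_2+q_3t_2^2,\quad n\geq5.
\end{gathered}
\label{map}
\end{equation}
The regular values with exactly $k$ preimages form the manifold of multisingularities of type $A_1^k$. For $k=0$ this is the complement to the image, and its type is written $\mathbf 1$.

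V.~D.~Sedykh showed in \cite{Sed2015} that, for the series $A_\mu$ and $D_\mu$, every component of the complement to the caustic has the homotopy type of a point or a circle. For $E_6^\delta$ he described the image of $f$ in \cite{Sed2023}. He announced the following result in \cite{Sed-umn} and proved it in \cite{Sed}.

\theorem\label{th} {\it The complement to the caustic of the map $(\ref{map})$ consists of seven connected components. One is the complement to the image, and there are two of each of the types $A_1^2,A_1^4,A_1^6$. One component $U$ of type $A_1^4$ is homotopy equivalent to $S^1$, and the other six are contractible. The set $f^{-1}(U)$ has three connected components. The map $f$ takes two of them diffeomorphically onto $U$ and is a two-sheeted covering of $U$ on the third.}

\medskip
The proof in \cite{Sed} follows plane sections of the inverse image of the caustic through $93$ domains of a bifurcation diagram and eleven kinds of perestroikas. The proof below does not use the results of \cite{Sed2015}--\cite{Sed}. We regard a point of the target space as a function $F$ of two variables and make two observations.

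First, having a nondegenerate minimum or maximum at a prescribed point is a convex condition on $F$. Together with an elementary argument about plane curves, this handles the six contractible components. Second, along the flow $\partial F/\partial\tau=F_{xx}F_{yy}-F_{xy}^2$ minima can only disappear and maxima can only appear. This flow identifies $U$, up to homotopy, with a part of the boundary of the set of functions with three minima, and there convexity applies again. The only local models of caustics that we need are $A_2$ and $A_3$.

\remark The numbers of minima, saddles and maxima form the {\it passport} of a Morse function in the sense of V.~A.~Vassiliev \cite{Vas}. He realized seven passports for $E_6$ and deduced from Sedykh's theorem that they distinguish the components. He also showed that the winding number of the saddles generates $H^1(U)$. Our labelling of the components and the loop in Section \ref{final} follow these ideas. The enlargement of the parameter space by a contractible group in Section \ref{space} is as in \cite{VasJ}.

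\remark Formula (\ref{hermite}) below is cubic Hermite interpolation on a triangle (see \cite{Cia}). The flow is modelled on the classical fact that the heat equation on a line creates no critical points. In the plane the heat equation can create them \cite{Dam}; for related questions about curvature flows see \cite{Dom}. We do not know of an earlier application of the Hessian flow to caustics.

\section{The space of generating functions}\label{space}

The coordinates $q_6,\dots,q_n$ give only a Euclidean factor, so let $n=5$. Put $x=t_1$, $y=t_2$. The preimages of $q=(q_1,\dots,q_5)$ under $f$ correspond to the real critical points of $F_q=\frac14(S+q_1x+q_2y)$. The point $q$ lies outside the caustic if and only if $F_q$ is a Morse function on $\R^2$. The substitution $F\mapsto-F(-x,y)$ reverses $\delta$, so let $\delta=1$.

Let $\PP$ be the nine-dimensional affine space of real polynomials
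$$
F=\tfrac14y^4+(\mbox{terms of degree at most }3)
$$
taken modulo constants. Denote by $\lambda=\lambda(F)$ the coefficient of $x^3$, and by $\PP^+$ the half-space $\lambda>0$. The substitutions
$$
(x,y)\mapsto(\alpha_1x+\alpha_2y+\alpha_3,\ y+\alpha_4),\quad \alpha_1>0,
$$
form a contractible group $G$. Exactly one of them reduces a given $F\in\PP^+$ to the form $F_q$: it normalizes $\lambda$ and removes $x^2y,y^3,x^2$. Hence $\PP^+\cong G\times\R^5$, and we may work in $\PP^+$.

Critical points are real unless stated otherwise. The words {\it minimum, maximum, extremum, saddle} refer to nondegenerate critical points. A {\it weak minimum} ({\it weak maximum}) is a critical point $p$ whose Hessian form $H_p$ is positive (negative) semidefinite. It becomes an extremum after a small multiple of the squared distance to $p$ is added to (subtracted from) $F$. Every critical point other than a saddle is a weak minimum or a weak maximum. The {\it height} of a point is its coordinate $y$. The {\it index} of a critical point is that of the gradient field.

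We use the following standard facts \cite{AGV}. A critical point with $H_p=0$ has multiplicity at least $4$. If $H_p\ne0$ and the multiplicity is $k$, the point has type $A_k$, with normal form $\pm\xi^2\pm\eta^{k+1}$. We write $A_3^\pm$ for $\xi^2\pm\eta^4$. A deformation whose initial velocities, together with $1$, span the local algebra is versal. The caustic of a versal deformation is a smooth hypersurface for $A_2$ and a cuspidal edge (a cylinder over a semicubical parabola) for $A_3$.

We also use two topological facts.

\medskip
(C) {\it Let $B$ be metrizable and let $W\subset B\times\R^m$ be an open set with convex fibres over $B$. Then the projection of $W$ onto its image is a homotopy equivalence.} Indeed, a partition of unity gives a section, and $W$ contracts to it along segments.

\medskip
(B) {\it A topological manifold with boundary is homotopy equivalent to its interior. If both the interior and the boundary are contractible, it deformation retracts onto the boundary.} This follows from Brown's theorem \cite{Bro} that the boundary has a collar.

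\lemma\label{basic} {\it Let $F\in\PP^+$.

{\rm1)} The function $F$ has six complex critical points, counted with multiplicity. They are bounded locally uniformly in $F$. The sum of the indices of the real ones is $0$.

{\rm2)} The family $\PP^+$ deforms the critical points of $F$ versally and independently.

{\rm3)} On each hyperplane $\lambda=\mathrm{const}>0$ there is a polynomial that vanishes exactly at the functions with a multiple complex critical point.}

{\sc Proof.} Give $x,y$ the weights $4,3$. The leading terms of $F_x,F_y$ are then $3\lambda x^2,y^3$. So $1,y,y^2,x,xy,xy^2$ is a basis of the algebra $\R[x,y]/(F_x,F_y)$, which maps onto the sum of the local algebras. This gives the number six and item 2. The coordinates of the critical points are eigenvalues of the multiplications by $x$ and $y$, so they are locally bounded. Hence the sum of the indices is constant on $\PP^+$. It is $0$ for $\frac14y^4+x^3+x$. For item 3, take the determinant of the multiplication by $F_{xx}F_{yy}-F_{xy}^2$. $\Box$

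\lemma\label{two} {\it Let $p\neq p'$ be critical points of $F\in\PP^+$, and $w=p'-p$.

{\rm1)} If $p$ is a maximum, then $H_{p'}(w)>0$. In particular, $p'$ is not a weak maximum.

{\rm2)} If $p,p'$ are weak minima, then their heights are different.}

{\sc Proof.} The derivative of $F(p+\theta w)$ is $\theta(\theta-1)(w_y^4\theta+c)$ for some $c$. So $H_p(w)=-c$ and $H_{p'}(w)=w_y^4+c$, which gives item 1. In item 2, $w_y=0$ would force $c=0$. Then $F$ would be constant on a horizontal line, whereas $\lambda\ne0$. $\Box$

\medskip
Let $U_{ij}\subset\PP^+$ be the set of Morse functions with $i$ minima and $j$ maxima. It is open, and its elements have $i+j$ saddles. Since $i+j\leq3$ and $j\leq1$, the Morse functions are divided into the seven sets
\begin{equation}
U_{00};\qquad U_{10},\ U_{01};\qquad U_{20},\ U_{11};\qquad U_{30},\ U_{21}
\label{list}
\end{equation}
of types $\mathbf 1$; $A_1^2$; $A_1^4$; $A_1^6$, respectively.

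\lemma\label{count} {\it Let $F\in\PP^+$.

{\rm1)} If $F$ has two extrema and a further weak minimum $p$, then all its other critical points are saddles. If $H_p$ has rank one, then $p$ has type $A_2$ or $A_3^-$.

{\rm2)} If $F$ has a minimum and a point of type $A_3^+$, then all its other critical points are saddles.}

{\sc Proof.} 1) Apart from the two extrema, the critical points have total multiplicity at most $4$ and total index $-2$. If $H_p=0$, then $p$ is the only such point. Otherwise all of them have types $A_k$. So two of them have index $-1$, with multiplicities $1,3$ or $1,1$. In the first case $p$ is the point of multiplicity $3$. In the second case the remaining points include $p$ and have total multiplicity at most $2$ and total index $0$. They are either one point $A_2$, or a minimum and a saddle.

2) The other points have total multiplicity at most $2$ and total index $-2$. $\Box$

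\section{The topology of the sets of types $\mathbf 1$ and $A_1^2$}

In this section we use the following remark twice. Suppose that a plane algebraic curve has no bounded components and that a continuous function tends to $+\infty$ at infinity along it. Then the function omits a value $c$ on the curve if and only if it is greater than $c$ everywhere on the curve.

\proposition\label{p0} {\it The set $U_{00}$ is contractible.}

{\sc Proof.} Modulo $G$, we have $F=\frac13x^3+\frac14y^4+axy^2+bxy+cy^2+dx+ey$. The curve
$$
F_y=y^3+2cy+e+x(2ay+b)=0
$$
does not depend on $d$. It is a union of horizontal lines and graphs $x=x(y)$ over unbounded intervals, and $y/x\to0$ at infinity along it. So $F_x-d=x^2+ay^2+by$ tends to $+\infty$ along it. Hence, for any $a,b,c,e$, the values of $d$ with $F\in U_{00}$ form a nonempty interval. Apply (C). $\Box$

\medskip
Now let two critical points of $F\in\PP^+$ be marked. A unique element of $G$ moves them to opposite points $\pm v$ and reduces the cubic part of $F$ to $\frac13x^3+axy^2+\frac13by^3$. Write
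$$
v=\sqrt\varepsilon\,(r,s),\quad\varepsilon>0,\qquad \ell=ry-sx,\qquad g=r^2+as^2.
$$
The even and odd parts of the gradient both vanish at $v$. The first condition determines the linear part of $F$. The second says that the quadratic part is $\frac12(\kappa\ell^2-\varepsilon s^2y^2)$ for some $\kappa$. Thus
\begin{equation}
\begin{aligned}
F_x&=x^2+ay^2-\varepsilon g-\kappa s\ell,\\
F_y&=(y+b)(y^2-\varepsilon s^2)+2a(xy-\varepsilon rs)+\kappa r\ell,
\end{aligned}
\label{pair}
\end{equation}
where $a,b,\kappa$ are arbitrary.

\proposition\label{p2} {\it The sets $U_{10}$ and $U_{01}$ are contractible.}

{\sc Proof.} 1) We find when the function (\ref{pair}) lies in $U_{10}\cup U_{01}$. If $g=0$, then $s\neq0$. On the line $\ell=0$ we then have $F_x\equiv0$, while $F_y$ is a cubic. Its third root is a third critical point or makes one of $\pm v$ degenerate. So $g\ne0$. Put $X=x+\kappa s^2$, $N=ry+sX$ and
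$$
E=X^2+ay^2-\kappa sN,\qquad Q=(y+b)N+2a(rX-asy)+\kappa rg.
$$
These polynomials do not involve $\varepsilon$. We have $F_x=E-\varepsilon g$ and
$$
g(y^2-\varepsilon s^2)=s^2F_x+\ell N,\qquad g(xy-\varepsilon rs)=rsF_x+\ell(rX-asy).
$$
Hence $gF_y\equiv\ell Q$ modulo $F_x$. The line $\ell=0$ meets the conic $F_x=0$ transversally at $\pm v$. So $F\in U_{10}\cup U_{01}$ if and only if $E$ omits the value $\varepsilon g$ on the conic $\Gamma=\{Q=0\}$.

The quadratic part of $Q$ is $y(ry+sX)$. So $\Gamma$ has no bounded components, and it can go to infinity only in the directions $\pm(1,0)$ and $\pm(r,-s)$. On these vectors the quadratic part of $E$ equals $1$ and $g$. If $g<0$, then $s\ne0$, the conic $\Gamma$ is a hyperbola or two crossing lines, and $E$ takes all values on it. If $g>0$, then $E\to+\infty$ along $\Gamma$. Our condition is therefore
$$
g>0,\qquad E>\varepsilon g\ \mbox{ on }\Gamma.
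$$
At the point $X=y=0$ we have $E=0$ and $Q=\kappa rg$, so $\kappa r\ne0$. We normalize $r=1$. Then $(s,a,b,\kappa,\varepsilon)$ are coordinates on $(U_{10}\cup U_{01})/G$. The admissible values of $\varepsilon$ form an interval. By (C), $U_{10}\cup U_{01}$ is homotopy equivalent to the open set
$$
W=\{(s,a,b,\kappa):\ g>0,\ \ Q\ne0\mbox{ wherever }E\leq0\}.
$$

2) Substitute $(\kappa X,\kappa y)$ for $(X,y)$. The last condition now says that
$$
R=(\kappa y+b)N+2a(X-asy)+g\quad\mbox{has no zeros on}\quad D=\{X^2+ay^2\leq sN\},
$$
where $N=y+sX$. The set $D$ depends only on $s,a$. It contains the origin, where $R=g>0$. If $a>0$, then $D$ is connected. If $a\leq0$, then all components of $D$ are unbounded. Their limit directions satisfy $y\neq0$ and $s^2X^2\leq-as^2y^2<y^2$, so $yN>0$ on these directions. Thus $R$ has the sign of $\kappa$ far out in $D$, and we must have $\kappa>0$. In both cases the condition becomes
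$$
R>0\ \mbox{ on }D.
$$
It is convex in $(b,\kappa)$.

It remains to see that it can be satisfied. Take $b=\rho s$, $\kappa=\rho\sigma$ with $\rho>0$. On $D$ we have
$$
R\geq\rho\,(X^2+ay^2+\sigma yN)+2a(X-asy)+g.
$$
If the quadratic form in the first bracket is positive definite, the right side is positive everywhere for large $\rho$. For $a>0$ any small $\sigma$ of either sign will do. For arbitrary $a$ take $\sigma>|a|$ if $s=0$. If $s\neq0$, take $\sigma=2/s^2$; the form is then $(X+y/s)^2+gy^2/s^2$.

By (C), the parts $\kappa>0$ and $\kappa<0$ of $W$ are homotopy equivalent to the domains $1+as^2>0$ and $a>0$ of the $(s,a)$-plane. Both domains are star-shaped. For $s=0$ the Hessian matrices at $\pm v$ are $\mathrm{diag}(\pm2\sqrt\varepsilon,\kappa\pm2a\sqrt\varepsilon)$. Taking $\varepsilon$ small, we see that the two parts correspond to $U_{10}$ and $U_{01}$. $\Box$

\section{The topology of the sets of type $A_1^6$}

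\lemma\label{triple} {\it Let $F\in\PP$ have two extrema and a further weak minimum. Then these three points are not collinear, and $\lambda(F)\ne0$.}

{\sc Proof.} If the points lie on a line, the derivative of $F$ along it is a cubic with three simple roots and positive leading coefficient. So the middle point is a maximum of $F$ and the outer ones are weak minima. This is impossible, because $F_{xx}$ is an affine function.

Suppose $\lambda=0$, so that $F=A(y)x^2+B(y)x+C(y)$ with $\deg A\leq1$, $\deg B\leq2$. After a small perturbation within this class, $F$ has three extrema, $\deg A=1$, and $A,B$ have no common root. After a shift and possibly a reflection of $y$, we have $A=\alpha y$ with $\alpha>0$. Put $\varphi=C-B^2/(4\alpha y)$. The minima of $F$ correspond to the minima of $\varphi$ on $y>0$, and the maxima of $F$ to the maxima of $\varphi$ on $y<0$. Let their numbers be $i$ and $j$.

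The function $\varphi$ tends to $-\infty$ as $y\to+0$, and to $+\infty$ as $y\to-0$ or $y\to\pm\infty$. So it has at least $2i+(2j+1)\geq7$ critical points. But $y^2\varphi'$ is a polynomial of degree $5$. $\Box$

\medskip
Fix a triangle with vertices $p_1,p_2,p_3$ of heights $y_1,y_2,y_3$. Let $u_1,u_2,u_3$ be its barycentric coordinates. The polynomial $\Pi=y^2-\sum y_i^2u_i$ vanishes at the vertices. Hence the functions
\begin{equation}
F=\tfrac14\Pi^2+\sum_{i=1}^3c_i\left(\tfrac12u_i^2-\tfrac13u_i^3\right),\qquad (c_1,c_2,c_3)\in\R^3,
\label{hermite}
\end{equation}
belong to $\PP$ and have critical points at the vertices. Their Hessian forms there are
\begin{equation}
H_i=\tfrac12(d_{p_i}\Pi)^2-c_i\,du_i^2+c_j\,du_j^2+c_k\,du_k^2,\qquad\{i,j,k\}=\{1,2,3\}.
\label{hess}
\end{equation}
The forms $du_1^2,du_2^2,du_3^2$ are linearly independent. So any one of the $H_i$ can be prescribed arbitrarily, and it determines $c_1,c_2,c_3$.

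Every $F\in\PP$ with critical points at the vertices has the form (\ref{hermite}). Indeed, subtract the function (\ref{hermite}) with the same $H_1$. The difference is a cubic form centred at $p_1$ with two double lines $p_1p_2$, $p_1p_3$, so it is zero.

\lemma\label{middle} {\it Let the heights be distinct and $H_i=0$. Then $p_j,p_k$ are both minima if and only if $y_i$ lies between $y_j$ and $y_k$.}

{\sc Proof.} Move $p_i$ to the origin and put $u=x/y$. Then $F=\frac14y^4+y^3\psi(u)$ with $\deg\psi\leq3$. At $p_j$ and $p_k$ we have $\psi'(u)=0$, $y=-3\psi(u)$, and the Hessian form is $y^3\psi''(u)\,du^2+y^2dy^2$. Let $y_j<y_k$. Then $\psi$ is a cubic with its maximum at $u(p_j)$ and its minimum at $u(p_k)$. So both forms are positive definite exactly when $y_j<0<y_k$. $\Box$

\proposition\label{p6} {\it The sets $U_{30}$ and $U_{21}$ are contractible.}

{\sc Proof.} By Lemmas \ref{count} and \ref{triple}, the set of all $F\in\PP$ with three minima is the disjoint union of two open sets: $U_{30}$ and its mirror image under $x\mapsto-x$. Order the minima by height. This maps the union to the space of triangles with $y_1<y_2<y_3$. The fibres $\{H_1,H_2,H_3>0\}$ are convex. They are nonempty by Lemma \ref{middle}: take a small $H_2>0$. The space of triangles has two components, distinguished by orientation, and both are contractible. By (C), the union has two contractible components. So $U_{30}$ is one of them.

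The same argument applies to $U_{21}$, with the triangles satisfying $y_1<y_3$ and the fibres $\{H_1,H_3>0,\ H_2<0\}$. We only have to check that these fibres are nonempty. Take $c_1=c_3\ll0$. On the line $p_1p_3$ we have $\Pi=(y-y_1)(y-y_3)$. So by (\ref{hess}) the forms $H_1,H_3$ are positive and $H_2$ is negative on $\ker du_2$. Now take $c_2\gg0$. $\Box$

\medskip
Denote by $\Delta$ the contractible space of triangles formed by the minima of functions from $U_{30}$.

\section{Perestroikas along the Hessian flow}

Consider the equation
\begin{equation}
\frac{\partial F}{\partial\tau}=J(F),\qquad J(F)=F_{xx}F_{yy}-F_{xy}^2.
\label{flow}
\end{equation}
For $F\in\PP^+$ the polynomial $J(F)$ has degree at most $3$ and does not contain $x^3$. Give $x,y$ the weights $4,3$. Then the coefficient of a monomial of weight $w$ in $J(F)$ depends only on the terms of $F$ of weight at least $w+2$. So the system (\ref{flow}) is triangular. It defines a flow $F\mapsto F^\tau$ on $\PP^+$ that preserves $\lambda$ and is polynomial in $(F,\tau)$.

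\lemma\label{past} {\it Every trajectory lies in $U_{30}$ for $\tau\ll0$ and contains only finitely many non-Morse functions.}

{\sc Proof.} A dilation of $x$ multiplies time by a positive constant, so let $\lambda=\frac13$. If $F^\tau$ is a trajectory, then so is $\rho^{-12}F^{\rho^2\tau}(\rho^4x,\rho^3y)$. As $\rho\to+\infty$, the latter tends to the trajectory of $\frac13x^3+\frac14y^4$, which is
$$
\tfrac13x^3+\tfrac14y^4+6\tau xy^2+12\tau^2x^2-24\tau^3y^2+48\tau^4x.
$$
For $\tau=-\frac12$ the critical points of this function are given by
$$
x^2+6x+3=3y^2,\qquad y(y^2-6x+6)=0.
$$
There are six of them: $y=0$, $x=-3\pm\sqrt6$, and $y^2=6(x-1)$, $x=6\pm\sqrt{15}$. The second derivative in $y$ equals $3y^2-6x+6$ and is positive at all six. So there is no maximum, and the function lies in the open set $U_{30}$. Hence $F^{-\rho^2/2}\in U_{30}$ for all large $\rho$. The second assertion now follows from item 3 of Lemma \ref{basic}. $\Box$

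\medskip
Put $\nu=i-j$ on $U_{ij}$. Thus $U_{30}=\{\nu=3\}$ and $U_{20}=\{\nu=2\}$. For an arc $F^\tau$, $\alpha\leq\tau\leq\beta$, with Morse ends, call $\nu(F^\alpha)-\nu(F^\beta)$ its {\it drop}. Nearby arcs have the same drop.

\lemma\label{drop} {\it The drop of an arc is at least the total number of points of type $A_2$ of its functions. It is positive if the arc contains a non-Morse function.}

{\sc Proof.} Let $F=F^0$ have a point of type $A_2$. Take orthonormal coordinates $\xi,\eta$ centred there, with the $\eta$ axis along the kernel of the Hessian. At this point $h=F_{\xi\xi}\ne0$, $k=F_{\eta\eta\eta}\ne0$, and $J(F)_\eta=hk$. By the implicit function theorem, the nearby critical points of the functions $F^\tau$ form a curve with parameter $\eta$, on which $\xi,\tau=O(\eta^2)$. The equation $F^\tau_\eta=0$ gives
$$
\tfrac12k\eta^2+hk\tau+O(\eta^3)=0,\qquad\mbox{that is,}\qquad\tau=-\frac{\eta^2}{2h}+O(\eta^3).
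$$
So, as $\tau$ increases, a minimum and a saddle disappear if $h>0$, and a maximum and a saddle appear if $h<0$. In both cases the perestroika contributes $1$ to the drop. It persists on all nearby trajectories. This proves the lemma for arcs whose degenerate critical points all have type $A_2$.

A pair consisting of $F\in\PP^+$ and its critical point $p$ is determined by $p$, $H_p$ and the cubic Taylor term at $p$. The point is degenerate and not of type $A_2$ if $H_p=0$, or if $H_p$ has rank one and the cubic term vanishes on its kernel. Such pairs form a semialgebraic set of dimension $7$. The trajectories through the corresponding functions fill a set of dimension at most $8<\dim\PP^+$. So any arc can be approximated by arcs of the kind already considered, and the first assertion follows.

Any degenerate critical point can be given type $A_2$ by a small change of the quadratic and cubic terms. So the second assertion follows from the first, applied to a nearby arc. $\Box$

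\medskip
For $i=1,2,3$ let $\Omega_i\subset\PP^+$ be the set of functions with two minima and a weak minimum whose Hessian has rank one, the latter being the $i$-th of the three points in order of height. Let $T_1$ (respectively, $T_3$) be the set of functions in $\PP^+$ with a point of type $A_3^+$ and a minimum of greater (respectively, smaller) height. By Lemma \ref{count}, all other critical points of these functions are saddles. Put
$$
\Omega=\Omega_1\sqcup T_1\sqcup\Omega_2\sqcup T_3\sqcup\Omega_3.
$$

\lemma\label{wall} {\it The set $U_{20}$ is homotopy equivalent to the subspace $\Omega$ of $\PP^+$.}

{\sc Proof.} A Morse function close to $F\in\Omega$ has at least two minima and no maximum. So by Lemmas \ref{past} and \ref{drop}, the trajectory of $F$ passes at $F$ from $U_{30}$ to $U_{20}$.

Conversely, let a trajectory meet $U_{20}$. By the same lemmas, it lies in $U_{30}$ up to a single non-Morse function $F$, then lies in $U_{20}$ for an interval of time, and never returns to either set. All functions close to $F$ lie on arcs from $U_{30}$ to $U_{20}$, and these arcs have drop $1$. Hence none of these functions has two points of type $A_2$, and the Morse ones have no maxima.

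It follows that $F$ has no weak maximum. So its degenerate points are weak minima of types $A_k$. A point $A_k$ with $k\geq4$ can be deformed so as to produce two points $A_2$. By item 2 of Lemma \ref{basic}, there is therefore only one degenerate point, and $k\leq3$. A point $A_2$ or $A_3^-$ produces at most one minimum under perturbation, and $A_3^+$ at most two. Since $F$ is a limit of functions with three minima, we get $F\in\Omega$.

The moment of passage from $U_{30}$ to $U_{20}$ is a continuous function of the initial point in $U_{20}$, because both sets are open. So $U_{20}$ is homeomorphic to the open set $\{(F,\tau)\in\Omega\times\R:F^\tau\in U_{20}\}$. Its fibres over $\Omega$ are nonempty intervals. Apply (C). $\Box$

\section{The topology of the sets of type $A_1^4$}

Both proofs in this section use the following deformation. Let a positive semidefinite form $H$ on $\R^2$ be positive on the kernel of a nonzero linear form $l$. Then $H-\theta l^2$, $\theta\geq0$, first becomes degenerate at
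\begin{equation}
\theta=\min\{H(w):l(w)=1\},
\label{stop}
\end{equation}
and it has rank one at that moment. The number (\ref{stop}) depends continuously on $H$ and $l$. It is zero if $H$ is already degenerate.

Note also that the point $p$ in item 1 of Lemma \ref{count} depends continuously on $F$ and the two marked extrema, because it is unique and stays bounded.

\proposition\label{p11} {\it The set $U_{11}$ is contractible.}

{\sc Proof.} Let $Y$ be the manifold of pairs $(F,p_1)$, where $F\in\PP^+$ has a maximum $p_2$ and $p_1$ is a minimum of $F$. We first show that $Y$ is contractible. Use (\ref{pair}) with $\varepsilon=1$, $p_1=v$, $p_2=-v$. The Hessian matrices at $\pm v$ are
$$
\begin{pmatrix}\kappa s^2&-\kappa rs\\-\kappa rs&\kappa r^2+2s^2\end{pmatrix}
\pm2\begin{pmatrix}r&as\\as&ar+bs\end{pmatrix}.
$$
For fixed $v$ the conditions on $(a,b,\kappa)$ are convex, and they imply $r>0$. If $r>0$, they hold for $\kappa=a=0$, $bs>s^2$ when $s\ne0$, and for $\kappa=0$, $a>0$ when $s=0$. By (C), $Y$ is homotopy equivalent to the half-plane $r>0$.

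Identify $U_{11}$ with an open subset of $Y$. By Lemma \ref{two}, its complement $K$ consists of the pairs for which $F$ has a further weak minimum $p_3$. Let $K_0\subset K$ be the subset where $p_3$ is degenerate. On $K$, write $F$ in the form (\ref{hermite}) and decrease $c_1$ by $\theta$. This adds $\theta\,du_1^2$ to $H_1$ and subtracts it from $H_2$ and $H_3$. So $p_1$ remains a minimum and $p_2$ a maximum.

The form $H_3$ is positive on $\ker du_1$ by item 1 of Lemma \ref{two}. We stop at the moment (\ref{stop}) when it degenerates. By Lemma \ref{triple}, $\lambda$ stays positive throughout. This is a deformation retraction of $K$ onto $K_0$, and hence of $Y$ onto its closed subset $U_{11}\cup K_0$.

On $K_0$ the only degenerate critical point has type $A_2$ or $A_3^-$ (Lemma \ref{count}). By versality, near a point of $K_0$ the set $U_{11}\cup K_0$ is the closure of one side of a smooth hypersurface or of a cuspidal edge. So it is a topological manifold with boundary $K_0$. By (B), $U_{11}$ is homotopy equivalent to $Y$. $\Box$

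\proposition\label{p20} {\it The set $U_{20}$ is homotopy equivalent to $S^1$.}

{\sc Proof.} By Lemma \ref{wall}, it suffices to consider $\Omega$. Let $K_i\subset\Delta\times\R^3$ be the set of functions (\ref{hermite}) with $H_i\geq0$ and $H_j,H_k>0$. Its fibres over $\Delta$ are convex and contain those of $U_{30}$. So $K_i\subset\PP^+$ by Lemma \ref{triple}. Also $K_i$ contracts along segments to a section of $U_{30}\to\Delta$, so it is contractible. The triangle of a function from $\Omega_i$ belongs to $\Delta$, as we see by slightly increasing $H_i$. Thus $\Omega_i$ is the subset of $K_i$ where $H_i$ has rank one.

\medskip
1) {\it The set $\Omega_2$ is homotopy equivalent to $S^1$.} Use $H_2$ as the coordinate in the fibre $\R^3$. By Lemma \ref{middle}, the conditions $H_1,H_3>0$ define an open convex neighbourhood of $H_2=0$. The positive semidefinite forms of rank one with a given kernel form a ray, which meets this neighbourhood in a nonempty interval. By (C), the map $\Omega_2\to\Delta\times\R P^1$ given by the triangle and $\ker H_2$ is a homotopy equivalence.

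\medskip
2) {\it The sets $\Omega_1,\Omega_3$ are contractible.} On $K_1$, increase $c_1$ by $\theta$. This subtracts $\theta\,du_1^2$ from $H_1$ and adds it to $H_2,H_3$. If $H_1$ vanished on $\ker du_1$, it would be a nonnegative multiple of $du_1^2$. We would then reach $H_1=0$ with $H_2,H_3>0$, contrary to Lemma \ref{middle}. So stopping at the moment (\ref{stop}) gives a deformation retraction of $K_1$ onto $\Omega_1$. The reflection $y\mapsto-y$ takes $\Omega_1$ to $\Omega_3$.

\medskip
3) {\it The sets $T_1,T_3$ are contractible.} By the same reflection, it suffices to consider $T_1$. The kernel of the Hessian at the point $A_3^+$ is not horizontal, since $F_{xxx}\ne0$. Using $G$, move this point to the origin and the kernel to the $y$ axis. Then
$$
4F=y^4+\gamma xy^2+\alpha x^2+\beta x^2y+4\lambda x^3,\qquad\gamma^2<4\alpha,\quad\lambda>0.
$$
The minimum does not lie on the $y$ axis. A unique rescaling $F\mapsto\rho^{-4}F(\sigma x,\rho y)$ with $\rho,\sigma>0$ moves it to $(\pm1,1)$. The derivative of $4F(\pm y^2,y)$ is
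$$
y^3\big(4(1\pm\gamma+\alpha)+5\beta y\pm24\lambda y^2\big).
$$
The quadratic factor is positive at $y=0$ and changes sign from minus to plus at $y=1$. So its leading coefficient is positive, and the minimum is $(1,1)$. The conditions on $(\alpha,\beta,\gamma,\lambda)$ are now convex. They hold for $4F=y^4-xy^2+x^2-2x^2y+x^3$. Thus $T_1$ is the product of a contractible group and a nonempty convex set.

\medskip
4) Near each of its points, $\Omega$ is the caustic of a versal deformation of $A_2$ or $A_3$. So $\Omega$ is a topological manifold, and the sets $\Omega_i$ are open in it. Near a point of $T_1$ it consists of two sheets meeting along the edge $T_1$. On these sheets the point $A_3^+$ splits into a point $A_2$ and a minimum, in the two opposite orders along the kernel direction. This direction is not horizontal. So one sheet lies in $\Omega_1$ and the other in $\Omega_2$. The same holds for $T_3$, with $\Omega_3$ in place of $\Omega_1$.

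Hence $\Omega_1\cup T_1$, $\Omega_3\cup T_3$ and $T_1\cup\Omega_2\cup T_3$ are closed in $\Omega$ and are manifolds with boundaries $T_1$, $T_3$ and $T_1\cup T_3$. By (B), the first two deformation retract onto their boundaries, and the third is homotopy equivalent to $\Omega_2$. So $\Omega$ is homotopy equivalent to $S^1$. $\Box$

\section{Proof of Theorem \ref{th}}\label{final}

{\sc 1) The components.} By Propositions \ref{p0}, \ref{p2}, \ref{p6}, \ref{p11} and \ref{p20}, the seven disjoint open sets (\ref{list}) are nonempty and connected. The set $U_{20}$ is homotopy equivalent to $S^1$, and the others are contractible. Under the identification $\PP^+\cong G\times\R^5$ they are the products of $G$ and the components of the complement to the caustic. This gives the number, the types and the homotopy types of the components, with $U=\{q:F_q\in U_{20}\}$.

\medskip
{\sc 2) The covering.} The map $f:f^{-1}(U)\to U$ is a smooth four-sheeted covering. Its fibre over $q$ consists of the two minima and the two saddles of $F_q$. The minima have different heights by Lemma \ref{two}. So the lower and the upper minimum give two components of $f^{-1}(U)$, each mapped diffeomorphically onto $U$.

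It remains to find a loop in $U$ that exchanges the saddles. Put $z=x+\mathrm{i}y$ and consider
$$
4F_q=y^4+\mathrm{Re}\,(z^3-3\varepsilon^2e^{\mathrm{i}\theta}z),\qquad0\leq\theta\leq2\pi.
$$
For $\varepsilon=0$ this function has minima at $(\frac32,\pm\frac32)$, and they persist for small $\varepsilon>0$. After the substitution $z=\varepsilon w$ and division by $\varepsilon^3$, the function tends to $\mathrm{Re}\,(w^3-3e^{\mathrm{i}\theta}w)$ as $\varepsilon\to0$. As a polynomial in two variables, this limit has four nondegenerate complex critical points. Two are the real saddles $w=\pm e^{\mathrm{i}\theta/2}$, and two are not real.

This accounts for all six critical points. So for small $\varepsilon>0$ the loop lies in $U$, and it exchanges the two saddles. Hence the saddles form one component of $f^{-1}(U)$, which covers $U$ with two sheets. $\Box$

\end{document}
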